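\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\om}{\omega}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\mathbf 0}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\begin{document}

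\title[Foliations whose separatrix is a pull-back]{On codimension one foliations whose separatrix is the pull-back of a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a quasi-homogeneous plane curve, and let $P,Q$ be germs of functions satisfying two conditions in codimension two. We prove that the generalized hypersurfaces with separatrix $C(P,Q)=0$ are exactly the pull-backs of the generalized curves with separatrix $C$, by the map $(P,Q)$ corrected with a unit. The conditions hold for every sum $\varphi(\bx)+\psi(\by)$. For the separatrix $z^k+\varphi(\bx)=0$ we obtain, for all $k$ and under a necessary and sufficient condition, the pre-normal form previously known for $k=2$. We also determine which of these forms are generalized hypersurfaces, in any dimension.
\end{abstract}

\maketitle

\section{Preliminaries and statement of the results}

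We address two questions about germs of codimension one holomorphic foliations in $(\CC^N,\bo)$, $N\ge3$. First, if the separatrix comes from a plane curve through a map to $\CC^2$, does the foliation come from the plane too? Second, how can generalized hypersurfaces be recognized on the resulting pre-normal form? We begin with the terminology and the known cases.

A \emph{generator} of a foliation $\FF$ is an integrable holomorphic 1-form $\om$ that defines it and whose zero set $\Sing\FF$ has codimension at least two. A reduced hypersurface $f=0$ is \emph{invariant}, or a \emph{separatrix}, if $f$ divides $\om\wedge df$. A \emph{generalized curve} is a non-dicritical plane foliation with no saddle-node in its reduction \cite{CLS}; regular foliations are allowed. Following \cite{FMN14}, $\FF$ is a \emph{generalized hypersurface} if its non-degenerate transversal plane sections are generalized curves. One may also impose this on $\phi^*\FF$ for all maps $\phi:(\CC^2,\bo)\to(\CC^N,\bo)$ with $\phi^*\om\neq0$, and our proofs cover both variants.

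Call a logarithmic form
\[
\sum_{i\le e}a_i\frac{dz_i}{z_i}+\sum_{i>e}a_i\,dz_i,\qquad a_i\text{ holomorphic},
\]
\emph{simple} if no non-trivial combination of $a_1(\bo),\dots,a_e(\bo)$ with coefficients in $\NN$ vanishes. The property of generalized hypersurfaces that we need is the following. It is proved in \cite{CLS} in dimension two, in \cite{FM09} in dimension three, and in \cite{FMN13,FMN14} in general; see also \cite{CC}.

\begin{theorem}\label{equired}
Let $\FF$ be a generalized hypersurface, $S$ the union of its separatrices, and $\pi$ an embedded resolution of $S$. Near each point of $\pi^{-1}(S)$, written locally as $z_1\cdots z_e=0$, the foliation $\pi^*\FF$ is defined by a simple form. In particular, $\Sing\FF\subset\Sing S$.
\end{theorem}

In the plane, Cerveau and Moussu \cite{CM} studied the nilpotent foliations with separatrix $z^2+s^r=0$ through the form $d(z^2+s^r)+G\,(2s\,dz-rz\,ds)$. Fern\'andez-S\'anchez and Mozo-Fern\'andez \cite{FM06} treated the surfaces $z^2+x^py^q=0$. With Neciosup \cite{FMN14}, they then proved the result that is our starting point. Let $\FF$ be a generalized hypersurface with separatrix $z^2+\varphi(\bx)=0$, where $\varphi=\Psi^r$ and $\Psi$ is not a power. Then, in suitable coordinates, $\FF$ is the pull-back of a Cerveau--Moussu form by $(\Psi',z)$, where $\Psi'$ is $\Psi$ times a unit. The same paper gives a sufficient condition on $G$ for obtaining a generalized hypersurface, for certain quasi-homogeneous $\varphi$ in dimension three.

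The later works \cite{FMN16,FMN17,GN} deal with the analytic classification, the dicritical case and the quasi-ordinary case, always with exponent two. This restriction comes from the method. Loray's preparation theorem \cite{Loray06} makes $\om$ polynomial in $z$, of degree $k-1$ for the separatrix $z^k+\varphi=0$, and it is in degree one that integrability directly yields a pull-back. At the opposite extreme, a generalized hypersurface whose separatrix has an isolated singularity has a holomorphic first integral \cite{Malgrange,CS}.

We remove the restriction on the exponent, and also the need for a distinguished variable $z$. Fix a reduced polynomial $C(s,t)$ and positive rational weights $p,q$ with
\[
E(C)=C,\qquad E=ps\frac{\partial}{\partial s}+qt\frac{\partial}{\partial t}.
\]
Write $u\cdot(s,t)=(e^{pu}s,e^{qu}t)$ for the flow of $E$, and put $\eta=ps\,dt-qt\,ds$. The holomorphic forms $\om_0$ with $\om_0(E)=C$ are the forms
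\[
\om_G=dC+G\,\eta,\qquad G\in\CC\{s,t\}.
\]
Let $G_0$ be the part of $G$ of weight $1-p-q$. We shall use the following condition:
\begin{itemize}
\item[$(*)$] $G$ has no monomial of weight less than $1-p-q$, and none of the (constant) residues of $\om_{G_0}/C$ along the branches of $C=0$ lies in $\QQ_{\le0}$.
\end{itemize}

Let $\rho=(P,Q):(\CC^N,\bo)\to(\CC^2,\bo)$, where $P,Q$ are non-zero, have no common factor, and are not powers. The last requirement is a normalization, since exponents can be moved into $C$. Put
\[
f=C(P,Q),\qquad S=\{f=0\},\qquad Z=\{P=Q=0\}.
\]

\begin{definition}
The map $\rho$ is \emph{admissible} for $C$ if there is an analytic germ $\Sigma$ of codimension at least three such that:
\begin{itemize}
\item[(H1)] near each point of $Z\setminus\Sigma$ there are coordinates $(x,y,\bv)$ with $P=x^m$ and $Q=y^n$, for some $m,n\geq1$ depending on the point;
\item[(H2)] $df$ has no zero on $S\setminus(Z\cup\Sigma)$.
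\end{itemize}
\end{definition}

\begin{example}\label{examples}
(a) Suppose that $P=P(\bx)$ and $Q=Q(\by)$ depend on disjoint sets of variables, and that neither $s$ nor $t$ divides $C$. Then $\rho$ is admissible, whatever the singularities and multiple factors of $P$ and $Q$. Indeed, (H1) holds on the product of the smooth loci of the reduced hypersurfaces $P=0$ and $Q=0$. On $S\setminus Z$ we have $PQ\ne0$, so $\rho$ is a submersion there.

(b) If $\rho$ defines an isolated complete intersection singularity, its critical set has dimension at most one. So $\rho$ is admissible for every $C$ if $N\ge4$. If $N=3$, it is admissible when no branch of $C$ lies in the discriminant.
\end{example}

Our main result is:

\begin{theorem}\label{main}
Let $\rho$ be admissible for $C$. For a foliation $\FF$ on $(\CC^N,\bo)$, the following are equivalent:
\begin{enumerate}
\item $\FF$ is a generalized hypersurface whose set of separatrices is $C(P,Q)=0$.
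\item For some germ of function $u$, $\FF$ is the pull-back by $u\cdot\rho=(e^{pu}P,e^{qu}Q)$ of a generalized curve whose set of separatrices is $C=0$.
\item $\FF$ is defined by $(u\cdot\rho)^*\om_G$, for some $u$ and some $G$ satisfying $(*)$.
\end{enumerate}
\end{theorem}

By Example \ref{examples}(a), this applies to all Thom--Sebastiani sums $\varphi(\bx)+\psi(\by)$. None of (H1), (H2) and the quasi-homogeneity of $C$ can be omitted (Remark \ref{sharp}). For $z^k+\varphi$ we prove a finer statement, which allows dicritical foliations and saddle-nodes.

\begin{theorem}\label{zk}
Let $k,n\ge2$, and let $0\ne\varphi=\Psi^r\in\CC\{x_1,\dots,x_n\}$, where $\Psi(\bo)=0$ and $\Psi$ is not a power. Let $\om$ generate a foliation $\FF$ that leaves $S=\{z^k+\varphi(\bx)=0\}$ invariant. The following are equivalent:
\begin{enumerate}
\item The restriction of $\om$ to the $z$-axis has order $k-1$.
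\item After a change of coordinates $(\bx,z)\mapsto(\bx,z'(\bx,z))$, the hypersurface $S$ is $z^k+\varphi'=0$, and $\FF$ is generated by
\begin{equation}\label{prenormal}
d(z^k+\varphi')+G(\Psi',z)\,z\Psi'\Big(k\frac{dz}{z}-\frac{d\varphi'}{\varphi'}\Big),
\end{equation}
where $G\in\CC\{s,t\}$, $\varphi'=(\Psi')^r$, $\Psi'=e^{h}\Psi$, and $h\in\CC\{\bx\}[z]$ has degree at most $k-2$ in $z$.
\end{enumerate}
Moreover, $\FF$ is a generalized hypersurface with set of separatrices $S$ if and only if these conditions hold and $G=\sum G_{ij}s^it^j$ satisfies
\begin{itemize}
\item[(a)] $G_{ij}=0$ whenever $ki+rj<kr-k-r$;
\item[(b)] $1+\sum_{ki+rj=kr-k-r}G_{ij}s^{i+1}t^{j+1-k}\notin\QQ_{\le0}$ whenever $s^r=-t^k\neq0$.
\end{itemize}
\end{theorem}

For $k=2$, the function $h$ does not depend on $z$ and we recover the pre-normal form of \cite{FMN14}. The bound $k-2$ is optimal (Remark \ref{degree}).

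The idea of the proof is to extend $\FF$ to a larger space, in which the separatrix becomes a cylinder over a quasi-homogeneous curve. There the Euler field shows that the foliation is a cylinder too, as in Mattei's work on quasi-homogeneous unfoldings \cite{Mattei}. Building an unfolding from a vanishing theorem in codimension three goes back to Malgrange \cite{Malgrange}; related extension arguments appear in \cite{CLN,PV}. Convergence is obtained with majorant series, in the manner of Kodaira--Spencer and Ueda \cite{Ueda}. The topological counterpart of the case of separated variables is the join theorem of N\'emethi \cite{Nemethi}, which we do not use.

\section{Construction of the pre-normal form}\label{construction}

We write $E$ and $u\cdot\sigma$ for the Euler field and its flow in any weighted plane. Under a ramification $(s,t)=(x^m,y^n)$, the weights of $x,y$ are $p/m,q/n$. If $\sigma$ is a map to a weighted plane, $u$ a function and $\XX$ a vector field, then
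\begin{equation}\label{euler}
D\sigma(\XX)=cE\quad\Longrightarrow\quad D(u\cdot\sigma)(\XX)=(c+\XX u)\,E .
\end{equation}

\begin{lemma}\label{rectify}
Let $(\sigma,\bv)$ be coordinates on $(\CC^2\times\CC^L,\bo)$, and let $C(\sigma)\neq0$ satisfy $E(C)=C$; it need not be reduced. Let $\om$ be an integrable holomorphic form, and $\Omega=\om/C$. Suppose that $\Omega(E)$ is a unit and that each $\Omega(\partial_{v_\nu})$ is holomorphic. Then
\[
\Omega=A\,(u\cdot\sigma)^*(\om_0/C),
\]
where $u$ is holomorphic and vanishes on $\bv=0$, $\om_0$ is a holomorphic plane form with $\om_0(E)=C$, and $A$ is a unit equal to $\Omega(E)$ on $\sigma=0$.

If a group acts diagonally on the coordinates and preserves $C$ and $\om$, then $u$, $\om_0$ and $A$ can be taken invariant.
\end{lemma}

\begin{proof}
Dividing by a unit, we may assume $\Omega(E)=1$. Put $\beta_\nu=\Omega(\partial_{v_\nu})$ and $\XX_\nu=\partial_{v_\nu}-\beta_\nu E$, so that $\om(\XX_\nu)=0$. We have
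\[
[\XX_\mu,\XX_\nu]=(\XX_\nu\beta_\mu-\XX_\mu\beta_\nu)E.
\]
By integrability $\om$ annihilates this bracket, so it is zero. Hence there is a unique $u$ with $\XX_\nu u=\beta_\nu$ for all $\nu$ and $u|_{\bv=0}=0$. By \eqref{euler}, $\XX_\nu=\partial_{v_\nu}$ in the coordinates $(u\cdot\sigma,\bv)$.

Integrability also gives $L_{\XX_\nu}\om=c_\nu\om$. Evaluating on $E$ shows that $c_\nu=-\beta_\nu-E\beta_\nu$, which is holomorphic. Therefore $\om$ is a unit times $(u\cdot\sigma)^*\om_0$, where $\om_0=\om|_{\bv=0}$. By \eqref{euler}, $\Omega(E)=A(1+Eu)$, and $Eu=0$ on $\sigma=0$. The last assertion follows from the uniqueness of $u$.
\end{proof}

\begin{lemma}\label{cousin}
Let $U=\{\epsilon/2<|\bx'|<\epsilon\}\subset\CC^3$. Let finitely many open balls $\BB_i$ cover $\overline U$, and put $U_i=U\cap\BB_i$. There is a constant $K$ such that every cocycle of bounded holomorphic functions $c_{ij}$ on $U_i\cap U_j$ can be written $c_{ij}=c_i-c_j$, with $c_i\in\OO(U_i)$ and $\max\|c_i\|_\infty\le K\max\|c_{ij}\|_\infty$.
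\end{lemma}

\begin{proof}
By the open mapping theorem, it suffices to find bounded $c_i$. Since $H^1(U,\OO)=0$ \cite{AG}, there is a holomorphic solution $(c_i)$. Let $(\chi_k)$ be a partition of unity near $\overline U$ subordinate to $(\BB_k)$, and put $b_i=\sum_k\chi_kc_{ik}$. The $b_i$ are bounded, and $\psi=c_i-b_i$ is a smooth function on $U$ with $\bar\partial\psi$ bounded. Each $c_i$ extends holomorphically across the points of the inner sphere lying in $\BB_i$, by pseudoconcavity. So $\psi$ is bounded near that sphere.

Let $\chi$ be a smooth function equal to $0$ for $|\bx'|\le2\epsilon/3$ and to $1$ near the outer sphere. On a ball, a bounded smooth $\bar\partial$-closed $(0,1)$-form has a bounded primitive \cite{GL}. So there is a bounded $\psi'$ such that $F=\chi\psi-\psi'$ is holomorphic. Then $c_i-F=b_i+(1-\chi)\psi+\psi'$ is a bounded solution.
\end{proof}

From now on $\rho$ is admissible, so $f$ is reduced. Let $\om$ generate a foliation $\FF$ that leaves $S$ invariant, and put $\Omega=\om/f$. In the coordinates of (H1), the fields $E=\frac pm x\partial_x+\frac qn y\partial_y$ and $\partial_{v_\nu}$ are tangent to $S$. Hence $\Omega(E)$ and $\Omega(\partial_{v_\nu})$ are holomorphic. Another choice of such coordinates adds to $E$ a combination of the $\partial_{v_\nu}$ with coefficients vanishing on $Z$. Thus
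\[
a=\Omega(E)|_Z
\]
is a well-defined holomorphic function on $Z\setminus\Sigma$.

\begin{definition}
$\FF$ is \emph{tame} if, after enlarging $\Sigma$ (keeping codimension at least three), $\Sing\FF\subset Z\cup\Sigma$ and $|a|$ is bounded below by a positive constant on $Z\setminus\Sigma$, near the origin.
\end{definition}

\begin{theorem}\label{tame}
If $\FF$ is tame, then $\om$ is a unit times $(u\cdot\rho)^*\om_G$, for some $G\in\CC\{s,t\}$ and some $u$ with $u(\bo)=0$.
\end{theorem}

The proof takes five steps. We work in a small ball $X$ about the origin.

\subsection*{Step I: local models}
Cover $X\setminus\Sigma$ by open sets $V_i$ of two kinds, each carrying a holomorphic function $u_i$ and a unit $A_i$.

A set of the \emph{first kind} is disjoint from $Z$. On it, $\FF$ is regular and has a submersive first integral of the form $\zeta_i=e^{u_i}f$; at points of $S$ this uses (H2). Then
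\[
\Omega=A_i\,d\zeta_i/\zeta_i=A_i\,(u_i\cdot\rho)^*(dC/C).
\]
The map $u_i\cdot\rho$ has generic rank two. Indeed, both $\om$ and $\rho^*\eta$ are proportional to pull-backs by this map. They are not proportional to each other, because near $Z\setminus\Sigma$ only the second one annihilates $E$.

A set of the \emph{second kind} is a small neighbourhood of a point of $Z\setminus\Sigma$. By Lemma \ref{rectify}, $\Omega$ is there $A_i$ times the pull-back by $u_i\cdot(x,y)$ of a plane form that takes the value $1$ on $E$. Moreover, $A_i=a$ on $Z$.

\subsection*{Step II: a ramified covering}
Factor $P=\prod_{\alpha\in I_1}R_\alpha^{m_\alpha}$ and $Q=\prod_{\alpha\in I_2}R_\alpha^{m_\alpha}$, where $R_1,\dots,R_l$ are distinct irreducible germs. Let $M$ be a common multiple of the $m_\alpha$. On $W=X\times\CC^l\times\CC^3$, with coordinates $(\bx,w,\delta_0,\delta_1,\delta_2)$, define
\[
\tau_\alpha=w_\alpha^M-R_\alpha(\bx),\qquad
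\sigma=\Big(\delta_1+\prod_{I_1}w_\alpha^{m_\alpha},\ \delta_2+\prod_{I_2}w_\alpha^{m_\alpha}\Big),
\]
and let $Y=\{\tau=0,\ \delta=0\}$. Then $Y\to X$ is a finite covering, unramified over $R_1\cdots R_l\neq0$. Identities between forms on $Y$ are understood on this dense open part. On $Y$ we have $(\sigma_1^M,\sigma_2^M)=\rho$. Give $\sigma$ the weights $p/M,q/M$, and put $\widetilde C(\sigma)=C(\sigma_1^M,\sigma_2^M)$.

The group $\Gamma=\mu_M^l$ acts on $w$. Let it fix $\bx,\delta_0$, and act on $\delta_1,\delta_2$ through the characters of the two monomials in $\sigma$. It then acts on $\sigma$ through a homomorphism $\Gamma\to\mu_M^2$. This homomorphism is \emph{onto}, because $P$ and $Q$ are not powers.

Over a set of the second kind, $Y$ is smooth and $m,n$ are among the $m_\alpha$. So, locally on $Y$, the functions $x,y$ equal $\sigma_1^{M/m},\sigma_2^{M/n}$ up to roots of unity. Put $\sigma_{(i)}=u_i\cdot\sigma$. For both kinds and each $\by\in Y$ over $V_i$, Step I gives a plane germ $\Omega_i$ at $\sigma_{(i)}(\by)$ such that
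\begin{equation}\label{model}
\Omega=A_i\,\sigma_{(i)}^*\Omega_i\ \text{ on }(Y,\by),\qquad \Omega_i(E)=1,\qquad \widetilde C\,\Omega_i\text{ is holomorphic}.
\end{equation}

We claim that, for each $\by\in Y$ over $V_i\cap V_j$, there is a holomorphic plane germ $g_{ij}$ at $\sigma_{(j)}(\by)$ with
\begin{equation}\label{gij}
u_i-u_j=g_{ij}\circ\sigma_{(j)} .
\end{equation}
Suppose first that $g_{ij}$ exists, and put $h_{ij}(\sigma)=g_{ij}(\sigma)\cdot\sigma$, so that $\sigma_{(i)}=h_{ij}\circ\sigma_{(j)}$. Since $\sigma_{(j)}$ has generic rank two, \eqref{model} shows that $h_{ij}^*\Omega_i$ is proportional to $\Omega_j$. Evaluating on $E$ gives
\begin{equation}\label{transition}
h_{ij}^*\Omega_i=(1+Eg_{ij})\,\Omega_j,\qquad A_j=A_i\cdot(1+Eg_{ij})\circ\sigma_{(j)} .
\end{equation}
The Jacobian of $h_{ij}$ is a unit times $1+Eg_{ij}$. So $h_{ij}$ is invertible, and $g_{ji}=-g_{ij}\circ h_{ij}^{-1}$ exists too. Two cases therefore suffice for the claim.
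\begin{itemize}
\item If both sets are of the first kind, $e^{u_i-u_j}=\zeta_i/\zeta_j$ is locally a non-vanishing holomorphic function of $\zeta_j=\widetilde C\circ\sigma_{(j)}$.
\item If $V_j$ is of the second kind, take the fields $\XX_\nu$ from the proof of Lemma \ref{rectify}. By \eqref{euler} and \eqref{model}, $0=\Omega(\XX_\nu)=A_i(\XX_\nu u_i-\beta_\nu)$. Hence $\XX_\nu(u_i-u_j)=0$. So $u_i-u_j$ is locally a function of $u_j\cdot(x,y)$, and thus of $\sigma_{(j)}$.
\end{itemize}

The germs $\Omega_i$ and $g_{ij}$ are unique, again because the generic rank is two. Consequently they are $\Gamma$-equivariant, they are locally constant in $\by$ (a representative serves at all nearby points), and $g_{ik}=g_{jk}+g_{ij}\circ h_{jk}$.

Local constancy shows that
\[
F_{ij}(\by,v)=v+g_{ij}\big(v\cdot\sigma(\by)\big)
\]
is a well-defined holomorphic function near the graph of $u_j$ over $Y$, in the full space $W\times\CC$. The same applies to $(v\cdot\sigma)^*\Omega_i$ near the graph of $u_i$. Identities between the plane germs persist near these graphs. In particular, $F_{ij}$ is $\Gamma$-invariant and $F_{ik}(\by,v)=F_{ij}(\by,F_{jk}(\by,v))$.

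\subsection*{Step III: unfolding over a shell}
Choose linear coordinates $\bx=(\bx',\bx'')\in\CC^3\times\CC^{N-3}$ and $\epsilon>0$ so that the closed ball $\{|\bx'|\le\epsilon,\ \bx''=0\}$ lies in $X$ and meets $\Sigma$ at most at the origin. Take $U,\BB_i,U_i$ as in Lemma \ref{cousin} with $\overline{\BB_i}\times\{0\}\subset V_i$, relabelling the $V_i$ if necessary.

Put $\bt=(\bx'',\tau,\delta)$, and consider the finite map $\Pi=(\bx',\bt)$ on $W$. Every holomorphic function on a set $\Pi^{-1}(O)$, with $O$ open, has a unique expression
\begin{equation}\label{basis}
\sum_{0\le I_\alpha<M}b_I(\bx',\bt)\,w^I,\qquad b_I\in\OO(O).
\end{equation}
Let $J$ be the ideal $(\tau,\delta_1,\delta_2)$. A function vanishing on its zero set has all its $b_I$ in $J$.

We look for extensions $\hat u_i=u_i+\xi_i/A_i$ of the $u_i$ that satisfy $\hat u_i=F_{ij}(\by,\hat u_j)$. This reads
\begin{equation}\label{fixed}
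\xi_i=\phi_{ij}(\xi_j),\qquad\text{where}\quad\phi_{ij}(\xi)=A_i\big[F_{ij}(\by,u_j+\xi/A_j)-u_i\big].
\end{equation}
We have $\phi_{ik}=\phi_{ij}\circ\phi_{jk}$, and these functions do not involve $\delta_0$. By \eqref{gij} and \eqref{transition},
\[
\phi_{ij}(\xi)=\xi+H_{ij}(\xi),\qquad H_{ij}(\xi)=\sum_{\mu\geq0} H_{ij\mu}\,\xi^\mu,\qquad H_{ij0},H_{ij1}\in J .
\]

We first solve \eqref{fixed} with formal series $\xi_i=\sum\xi_{i,I,\nu}(\bx')w^I\bt^\nu$, whose coefficients are bounded and holomorphic on $U_i$. Suppose that the terms of degree less than $d$ in $\bt$ have been chosen, with no term of degree zero, so that
\[
e_{ij}=\phi_{ij}(\xi_j)-\xi_i\equiv0\pmod{(\bt)^d}.
\]
This holds for $d=1$ with $\xi_i=0$. Since $\phi_{ik}(\xi_k)=\phi_{ij}(\xi_j+e_{jk})$, we get $e_{ik}\equiv e_{ij}+e_{jk}$ modulo $(\bt)^{d+1}$. So, for $|\nu|=d$, the coefficients of $w^I\bt^\nu$ in the $e_{ij}$ form a bounded cocycle. They are also the corresponding coefficients of $H_{ij}(\xi_j)$. Split each such cocycle by Lemma \ref{cousin}, and use the result as $\xi_{i,I,\nu}$; a zero cocycle receives the zero solution. When $d=1$, add also $\delta_0$ to every $\xi_i$. This completes the induction step, since the new terms do not affect $H_{ij}(\xi_j)$ in degree $d$.

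The monomials $w^I\bt^\nu$ are eigenvectors of $\Gamma$, and $J+(\delta_0^2)$ is generated by monomials in $\bt$. So the same induction gives
\begin{equation}\label{jet}
\xi_i\text{ is $\Gamma$-invariant},\qquad\xi_i\equiv\delta_0\pmod{J+(\delta_0^2)}.
\end{equation}

To prove convergence, associate with $b=\sum b_{I,\nu}w^I\bt^\nu$ the series $\langle b\rangle=\sum\|b_{I,\nu}\|_\infty T^{|\nu|}$. Write $\ll$ for coefficientwise inequality. The relations $w_\alpha^M=\tau_\alpha+R_\alpha$ give
\[
\langle bb'\rangle\ll\Lambda\langle b\rangle\langle b'\rangle,\qquad\Lambda=\prod_\alpha(1+T+\langle R_\alpha\rangle).
\]
Each $H_{ij}$ is holomorphic near the compact set $\Pi^{-1}((\overline{\BB_i}\cap\overline{\BB_j})\times\{0\})\times\{0\}$. By Cauchy's estimates, the series
\[
\mathcal H(T,\Xi)=\sum_{i,j,\mu}\langle H_{ij\mu}\rangle\,\Lambda^\mu\,\Xi^\mu
\]
converges near the origin. It has non-negative coefficients, and $\mathcal H(0,0)=\partial_\Xi\mathcal H(0,0)=0$. By construction, $\Xi=\sum_i\langle\xi_i\rangle$ satisfies $\Xi\ll K'(T+\mathcal H(T,\Xi))$ for some constant $K'$. By induction on the degree, $\Xi$ is dominated by the solution $\Xi^*$ of
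\[
\Xi^*=K'\big(T+\mathcal H(T,\Xi^*)\big),\qquad\Xi^*(0)=0,
\]
which converges by the implicit function theorem. Thus the $\hat u_i$ are holomorphic on $\Pi^{-1}(U_i\times\DD)$, for a small polydisc $\DD$, and satisfy $\hat u_i=F_{ij}(\by,\hat u_j)$.

\subsection*{Step IV: extension to the origin}
By \eqref{jet}, after shrinking $\DD$, the function $\hat A_i=(\partial\hat u_i/\partial\delta_0)^{-1}$ is a unit. On $Y$ we have $\hat u_i=u_i$ and $\hat A_i=A_i$. Differentiating $\hat u_i=F_{ij}(\by,\hat u_j)$ with respect to $\delta_0$ gives
\[
\hat A_j=\hat A_i\cdot(1+Eg_{ij})(\hat u_j\cdot\sigma).
\]
By \eqref{transition}, the forms $\hat A_i\,(\hat u_i\cdot\sigma)^*\Omega_i$ therefore glue to a form $\hat\Omega$ on $\Pi^{-1}(U\times\DD)$. It is integrable and $\Gamma$-invariant, it restricts to $\Omega$ on $Y$, and $\hat\om=\widetilde C(\sigma)\hat\Omega$ is holomorphic.

Use $(\sigma,\bv)$, with $\bv=(\bx,w,\delta_0)$, as coordinates on $W$. By \eqref{euler}, the functions
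\[
\hat A:=\hat\Omega(E)=\hat A_i(1+E\hat u_i),\qquad\hat\Omega(\partial_{v_\nu})=\hat A_i\,\partial_{v_\nu}\hat u_i
\]
are holomorphic. Apply Hartogs' theorem to the coefficients in \eqref{basis}. It shows that these functions and $\hat\om$ extend to $\Pi^{-1}(\BB\times\DD)$, where $\BB=\{|\bx'|<\epsilon\}$. This set is a neighbourhood of the origin of $W$. Integrability, invariance and the equality $\hat\om|_Y=\om$ persist by analytic continuation.

We check that $\hat A(\bo)\ne0$. Being invariant, $\hat A|_Y$ comes from a holomorphic function of $\bx$. Over $Z$ we have $\sigma|_Y=0$, so the field $E$ vanishes there. Hence $\hat A=A_i=a$ on $Z\cap(U\times\{0\})$. Take an irreducible component of $Z\cap(\BB\times\{0\})$ through the origin. It has positive dimension, so it meets $U\times\{0\}$, and it meets $\Sigma$ at most at the origin. Thus $\hat A=a$ on this component minus the origin. Tameness now gives $\hat A(\bo)\neq0$.

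\subsection*{Step V: rectification and descent}
Lemma \ref{rectify} applies to $\hat\om$ at the origin of $W$. It gives
\[
\hat\om=B\,(\hat u\cdot\sigma)^*\widetilde\om_0,\qquad\widetilde\om_0(E)=\widetilde C,
\]
where $B$ is a unit, $\hat u(\bo)=0$, and $B$, $\hat u$, $\widetilde\om_0$ are $\Gamma$-invariant. Since $\Gamma\to\mu_M^2$ is onto, $\widetilde\om_0$ is the pull-back by $(\sigma_1^M,\sigma_2^M)$ of a holomorphic form $\om_0$. This form satisfies $\om_0(E)=C$, so $\om_0=\om_G$ for some $G$. The restrictions of $B$ and $\hat u$ to $Y$ descend to germs $B$ and $u$ on $X$. We obtain $\om=B\,(u\cdot\rho)^*\om_G$, which proves Theorem \ref{tame}. \qed

\section{A condition for generalized hypersurfaces}

We start in the plane. Criteria of the following type go back to Loray \cite{Loray99}; we prove the exact form that we need.

\begin{lemma}\label{plane}
A plane foliation is a generalized curve with set of separatrices $C=0$ if and only if it has a generator $\om_G$ with $G$ satisfying $(*)$. Every $\om_G$ satisfying $(*)$ is such a generator. Along each branch of $C$, the residue of $\om_G/C$ then tends at the origin to that of $\om_{G_0}/C$.
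\end{lemma}

\begin{proof}
The irreducible factors $C_j$ of $C$ are binomials and possibly $s$ or $t$. Let $\pi$ be the toric modification given by a regular fan containing the ray of $(p,q)$, and let $D_0$ be the divisor of this ray. It resolves $C$, and the binomial branches meet $D_0$ transversally. Put $D=\pi^{-1}(C=0)$.

Suppose first that $G$ has no monomial of weight less than $1-p-q$. The form $\Omega^0=\om_{G_0}/C$ is $E$-invariant and $\Omega^0(E)=1$, so it is closed. Therefore
\[
\Omega^0=\sum_j\lambda_j\frac{dC_j}{C_j},\qquad\sum_j\lambda_j\deg C_j=1,
\]
where $\deg$ denotes the weight. Moreover,
\[
\frac{\om_G}{C}-\Omega^0=\frac{(G-G_0)st}{C}\Big(p\frac{dt}{t}-q\frac{ds}{s}\Big).
\]
Consider the exceptional component with primitive vector $\alpha(1,0)+\beta(p,q)$, where $\alpha\ge0$ and $\beta>0$; the other components are symmetric. Along it, $C$ has order $\alpha\ord_sC+\beta\le\alpha+\beta$, while $(G-G_0)st$ has order greater than $\alpha+\beta$. So the difference above lifts to a logarithmic form along $D$ whose coefficients vanish on the exceptional divisor. This gives the assertion on limits of residues.

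The residue along the component just considered is $\alpha\lambda_s+\beta$. Here $\lambda_s$ is the residue of $\Omega^0$ along $s=0$, which is zero if $s\nmid C$. Thus the residue along $D_0$ is a positive rational number. Inspecting the corners of $D$, we find that $\pi^*(\om_G/C)$ is simple along $D$ if and only if no $\lambda_j$ lies in $\QQ_{\le0}$. In that case $\om_G$ has at most an isolated zero and defines a generalized curve, whose separatrices are the branches of $C$.

Conversely, let $\om_0$ generate such a generalized curve. By Theorem \ref{equired}, $\pi^*(\om_0/C)$ is locally a meromorphic function times a simple form. These functions define a divisor $\Delta$ supported on the exceptional set, and a line subbundle $\OO(\Delta)\subset\Omega^1(\log D)$. The residue trivializes this bundle on each exceptional component. So $\Delta$ has intersection number zero with all of them, and $\Delta=0$ by negative definiteness. Thus $\pi^*(\om_0/C)$ is itself simple.

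The function $\om_0(E)/C$ is holomorphic. Its value at the origin is a non-zero multiple of the residue along $D_0$, so it is a unit. Dividing by it, we may assume $\om_0=\om_G$. Since $\pi^*(\om_G/C)$ is logarithmic along $D_0$, the function $Gst/C$ has no pole there. So $G$ has no monomial of weight less than $1-p-q$, and the first part of the proof gives $(*)$.
\end{proof}

\begin{proposition}\label{ghtame}
Let $\rho$ be admissible, and let $\FF$ be a generalized hypersurface with set of separatrices $S$. Then $\FF$ is tame. If its generator is a unit times $(u\cdot\rho)^*\om_G$, then $G$ satisfies $(*)$.
\end{proposition}

\begin{proof}
By Theorem \ref{equired} and (H2), $\Sing\FF\subset Z\cup\Sigma$. Take an embedded resolution of $S$ that is an isomorphism outside $\Sing S$. By generic smoothness, after enlarging $\Sigma$, it induces an embedded resolution of $S\cap H$ for every smooth surface germ $H$ transverse to $Z$ at a point of $Z\setminus\Sigma$. By Theorem \ref{equired}, $\om|_H$ then generates a generalized curve with separatrices $S\cap H$. Lemma \ref{plane}, applied to $C(x^m,y^n)$, shows that $a$ has no zero on $Z\setminus\Sigma$. So Lemma \ref{rectify} applies at every point of $Z\setminus\Sigma$.

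Let $\kappa$ be the residue of $\Omega$ along $S$, defined by $\om=\kappa\,df$ on $S\setminus(Z\cup\Sigma)$. It is holomorphic and has no zero there. At a point $\mathbf z\in Z\setminus\Sigma$, Lemmas \ref{rectify} and \ref{plane} show that its limits along the local branches of $S$ are the numbers $a(\mathbf z)\lambda_j$. The $\lambda_j$ are non-zero and locally constant in $\mathbf z$.

Hence $\kappa$ and $1/\kappa$ are holomorphic on the normalization of $S$ outside the preimage of $\Sigma$. That preimage has codimension at least two, so they are holomorphic everywhere. Thus $|\kappa|$ is bounded below near the origin. The germ $Z\setminus\Sigma$ has finitely many components, so the $\lambda_j$ take finitely many values. Therefore $|a|$ is bounded below, and $\FF$ is tame.

For the last assertion, $u\cdot(x,y)$ is a coordinate system on $H$. In it, $\om|_H$ is a unit times the pull-back of $\om_G$ by $(x^m,y^n)$. This pull-back satisfies $(*)$ for the reduced curve $C(x^m,y^n)$, by Lemma \ref{plane}. The ramification preserves the weights and the residues, so $G$ satisfies $(*)$.
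\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{plane} shows that (2) and (3) are equivalent. Proposition \ref{ghtame} and Theorem \ref{tame} show that (1) implies (3).

Assume (3). Let $\phi:(\CC^2,\bo)\to(\CC^N,\bo)$ be a map, and put $\psi=(u\cdot\rho)\circ\phi$. If $C\circ\psi\equiv0$, then $\psi^*\om_G=0$. Otherwise, blow up the source until $\psi$ lifts to the toric resolution of Lemma \ref{plane} and $C\circ\psi$ has normal crossings. The local equations of the components of $D$ then pull back to monomials times units. So the residues of $\psi^*(\om_G/C)$ are non-trivial $\NN$-combinations of the residues of a simple form, and $\psi^*(\om_G/C)$ is again simple. Thus $\phi^*\FF$ is a generalized curve with separatrices $f\circ\phi=0$. Hence $\FF$ is a generalized hypersurface. Taking for $\phi$ a generic plane shows that its set of separatrices is $S$.
\end{proof}

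\section{The separatrix $z^k+\varphi(\bx)=0$}

We prove Theorem \ref{zk}. Take $C=s^r+t^k$, $p=1/r$, $q=1/k$ and $\rho=(\Psi,z)$, which is admissible by Example \ref{examples}(a). Up to the factor $kr$ in $G$, the forms $\om_G$ are the forms
\[
\om_0=dC+G\,(ks\,dt-rt\,ds),
\]
and \eqref{prenormal} is $(\Psi',z)^*\om_0$. Its restriction to the $z$-axis is $kz^{k-1}dz$, so (2) implies (1).

\begin{lemma}\label{order}
Condition {\rm(1)} of Theorem \ref{zk} implies that $\FF$ is tame.
\end{lemma}

\begin{proof}
Let $b=\om(\partial_z)$, and write $b=kz^{k-1}A+b'$, where $b'$ is a polynomial in $z$ of degree less than $k-1$. By (1), $A$ is a unit. Near a generic point of $Z$ write $\Psi=x^m$. On $x=0$, the holomorphic function $\Omega(E)$ equals $b/(kz^{k-1})$. Hence $b'$ vanishes on $\varphi=0$, and $a=A|_Z$ is bounded away from zero. Also, $b\neq0$ on $\{\varphi=0\}\setminus Z$, so $\FF$ is regular there.

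It remains to exclude a component $T\not\subset\{\varphi=0\}$ of $\Sing\FF$ of codimension two. Define $\theta$ by
\[
\om=f\theta+b\Big(dz-\frac zk\frac{d\varphi}{\varphi}\Big).
\]
The fields $\XX_j=\varphi\,\partial_{x_j}+\frac1kz\varphi_{x_j}\partial_z$ are tangent to $S$, and $\theta=\varphi^{-1}\sum_j\Omega(\XX_j)\,dx_j$. So $\theta$ has poles only on $\varphi=0$. On $\{\varphi=0\}\setminus Z$ we have $zb/(kf)=A$. Therefore $\theta-A\,d\varphi/\varphi$ is holomorphic outside $Z$, and hence everywhere.

It follows that $\theta$ has a non-zero residue on every curve through the origin that is not contained in $\varphi=0$. We reach a contradiction by showing that $\theta$ restricts to zero on $T$.

If $T\not\subset S$, this is clear, since $\om$ and $b$ vanish on $T$. If $T\subset S$, then $z\varphi\ne0$ at a generic point of $T$. There $g=f/\varphi$ is a submersion, and
\[
\om/\varphi=g\,\theta+c\,dg,\qquad c=b/(kz^{k-1}).
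\]
Divide the integrability condition by $g$ and restrict to $S$. This gives $\theta\wedge dc+c\,d\theta=0$ on $S$. The function $c|_S$ vanishes on $T$. It does not vanish identically, because $\om$ is a generator. Write it as $y^e$ times a unit, where $e\geq1$ and $y=0$ is a reduced equation of $T$ in $S$. Dividing by $y^{e-1}$ gives $\theta\wedge dy=0$ along $T$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zk}]
Assume (1). By Lemma \ref{order} and Theorem \ref{tame}, $\FF$ is generated by $(u\cdot\rho)^*\om_0$. Take $e^{u/k}z$ as the new coordinate $z$. The generator becomes $(e^{v}\Psi,z)^*\om_0$, for some germ $v(\bx,z)$. We must replace $v$ by a polynomial in $z$.

Write $\om_0=\alpha\,dt+\beta\,ds$, so that $\alpha(0,t)=kt^{k-1}$, and let $\mathcal V=s(\alpha\,\partial_s-\beta\,\partial_t)$. This field is tangent to $C=0$, it annihilates $\om_0$, and $L_{\mathcal V}\om_0$ is a holomorphic multiple of $\om_0$. So composing a map with the flow of $\mathcal V$, for a time that depends on the source point, multiplies the pull-backs of $\om_0$ and of $C$ by units.

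Since $\mathcal V$ vanishes on $s=0$, its flow is defined for any bounded time $T$ when $s$ is small. It has the form
\[
(s,t)\longmapsto\big(se^{L_1(T,s,t)},\ t+sL_2(T,s,t)\big),\qquad L_1(T,0,t)=kt^{k-1}T .
\]
For each $\bx$, we look for a bounded holomorphic function $T$ on a fixed small $z$-disc, and a polynomial $h$ of degree at most $k-2$, such that
\[
v+L_1(T,e^v\Psi,z)=h(z'),\qquad z'=z+e^v\Psi\,L_2(T,e^v\Psi,z).
\]
For $\bx=\bo$ the equation is $v(\bo,z)+kz^{k-1}T=h(z)$, which has a unique solution. Its differential with respect to $(T,h)$ is the isomorphism $(\dot T,\dot h)\mapsto kz^{k-1}\dot T-\dot h$. The implicit function theorem in Banach spaces gives a solution depending holomorphically on $\bx$. Then $(\bx,z')$ are coordinates, and $\FF$ is generated by $(e^{h}\Psi,z')^*\om_0$. This proves (2).

On $C=0$ we have $dC=t^k(k\,dt/t-r\,ds/s)$, so the residue of $\om_0/C$ is $1+st^{1-k}G$. Thus (a) and (b) together are condition $(*)$. A generalized hypersurface with set of separatrices $S$ satisfies (1), by Theorem \ref{tame} and Proposition \ref{ghtame}. Finally, any form \eqref{prenormal} equals $(rh\cdot\rho)^*\om_0$ for $\rho=(\Psi,e^{-rh/k}z)$, and $e^{-rh/k}z$ is a coordinate. So the last assertion follows from Proposition \ref{ghtame} and Theorem \ref{main}.
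\end{proof}

\begin{remark}
If $\gcd(k,r)=1$, the sum in (b) is empty and only (a) remains. For $k=2$, (a) is the inequality $2i+rj\ge r-2$. It is stated as sufficient in \cite{FMN14}, for certain quasi-homogeneous surfaces, and is shown to be necessary in \cite{GN}, in the quasi-ordinary case. When equality occurs, (b) must be added. For instance, $k=r=2$ and $G=3\sqrt{-1}$ satisfy (a), but the residues are $-2$ and $4$, and the foliation is dicritical.
\end{remark}

\begin{remark}\label{degree}
The bound on $\deg h$ cannot be lowered. Let $k\geq3$, and consider the foliation $dF=0$, where
\[
F=z^k+x_1\exp(x_2z+\dots+x_{k-1}z^{k-2}).
\]
It has the form \eqref{prenormal}, with $r=1$, $\Psi=x_1$ and $G=0$. For generic $\bx$, the function $F(\bx,\cdot)$ has $k-1$ distinct critical points near $0$. The Jacobian of the critical values with respect to $\bx$ is a non-zero multiple of their Vandermonde determinant. These values are unaffected by changes of the coordinate $z$. If a form \eqref{prenormal} with $\deg h\le k-3$ existed, $F$ would be a function of $(e^hx_1,z)$. Its critical values would then depend on only $k-2$ functions of $\bx$, a contradiction.
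\end{remark}

\section{Thom--Sebastiani sums and the quasi-homogeneous case}

\begin{corollary}
Let $\varphi(\bx)=\Phi^r$ and $\psi(\by)=\Psi^k$ be non-zero germs vanishing at the origin, where $\Phi,\Psi$ are not powers and there are at least three variables in total. Let $\FF$ be a generalized hypersurface with set of separatrices $\varphi+\psi=0$.
\begin{enumerate}
\item $\FF$ is the pull-back by $(e^{u/r}\Phi,e^{u/k}\Psi)$, for some $u$, of a generalized curve with set of separatrices $s^r+t^k=0$.
\item If $\varphi$ or $\psi$ is not a power, then $\FF$ has a holomorphic first integral.
\item If $\varphi$ and $\psi$ are quasi-homogeneous, one can take $u=0$ after a change of coordinates.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main} and Example \ref{examples}(a). If $r=1$ or $k=1$, then $\om_G(E)=C$ has a non-zero linear part, so $\om_G$ is regular. This gives (2).

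For (3), let $\XX$ be the sum of the Euler fields of $\varphi$ and $\psi$, normalized so that $\XX\Phi=\Phi/r$ and $\XX\Psi=\Psi/k$. The map $\mathbf z\mapsto\exp(u(\mathbf z)\XX)(\mathbf z)$ is a germ of biholomorphism, because $\XX(\bo)=0$. Its composition with $(\Phi,\Psi)$ is $(e^{u/r}\Phi,e^{u/k}\Psi)$.
\end{proof}

\begin{remark}\label{sharp}
The following examples in $(\CC^3,\bo)$ show that each hypothesis of Theorem \ref{main} is needed.

The foliation $dy/y+\sqrt2\,dz/z=0$ is a generalized hypersurface with separatrices $yz=0$, and it has no holomorphic first integral. So it is not the pull-back of a generalized curve whose set of separatrices is smooth. Yet $yz=C(P,Q)$ for $C=s$ and $(P,Q)=(yz,y+z)$, where only (H1) fails. Also $yz=C(P,Q)$ for $C=t-s$ and $(P,Q)=(x,x+yz)$, where only (H2) fails.

Finally, let $C(x,y)$ be any reduced germ that is not quasi-homogeneous in any coordinates, and let $\rho=(x,y)$. Suppose that the generalized hypersurface $d(e^zC)=0$ were a pull-back by a map whose components are unit multiples of $x$ and $y$. Then some field $\partial_z+b_1\partial_x+b_2\partial_y$ would annihilate $e^zC$. This gives $C\in(C_x,C_y)$, which contradicts Saito's characterization of quasi-homogeneous isolated singularities \cite{Saito}.
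\end{remark}

\end{document}
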